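# Locality of continuous Hamiltonian flows, directly from non-squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh's locality theorem says that a continuous Hamiltonian flow fixes a connected open set pointwise if and only if its Hamiltonian depends only on time there. We give a short proof whose only non-elementary input is Gromov's non-squeezing theorem in Euclidean space. In extended phase space, the two implications are the same lemma with the two factors exchanged. The proof is local and works on every symplectic manifold.

## 1. Introduction

Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$. Manifolds have no boundary unless stated otherwise.

**Theorem 1.** *Let $U$ be an open subset of a symplectic manifold $(M,\omega)$. Let $H_i:[0,1]\times M\to\mathbb R$ be smooth Hamiltonians whose flows $\phi_i^t:U\to M$ are defined for $0\le t\le1$. Suppose that*
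$$H_i(t,x)\to H(t,x),\qquad \phi_i^t(x)\to\lambda_t(x)$$
*locally uniformly on $[0,1]\times U$. Then the following are equivalent:*

1. *$\lambda_t(x)=x$ for all $(t,x)\in[0,1]\times U$;*
2. *on each connected component of $U$, we have $H(t,x)=c(t)$ for some continuous function $c$.*

For closed $M$, with normalized Hamiltonians and convergence on all of $M$, this is the main theorem of Oh [Oh, Theorem 1.3]. It is stated there with a single function $c$. In that form, (1)⇒(2) tacitly requires $U$ to be connected, since even a smooth Hamiltonian can take different constant values on two disjoint balls.

### Previous proofs

Continuous Hamiltonian flows were introduced by Oh and Müller [OM], who asked whether such a flow determines its Hamiltonian.

* Viterbo [V] proved (1)⇒(2) for $U=M$ closed, using Lagrangian intersections in cotangent bundles.
* Oh [Oh] localized Viterbo's argument, using the Floer theory of conormals of open sets [KO] and an analysis of currents. He proved (2)⇒(1) separately, from the energy–capacity inequality of Lalonde and McDuff [LM].
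* Humilière, Leclercq and Seyfaddini gave further proofs and generalizations of uniqueness, using Hamiltonian [HLS1] and Lagrangian [HLS2] spectral invariants.
* The simplest earlier proof known to me is that of Buhovsky and Seyfaddini [BS]. It also allows $L^{(1,\infty)}$ convergence of the Hamiltonians.

Buhovsky and Seyfaddini first show that the Hamiltonians generating the identity flow form a closed additive group, invariant under time changes and symplectomorphisms. Blowing up time reduces the problem to an autonomous element. They localize this element and smooth it by approximating a convolution with sums of translates. The energy–capacity inequality then rules out a nonzero smooth element. Finally, they deduce local uniqueness from global uniqueness, and prove (2)⇒(1) by a separate cut-off and displacement argument.

### What is new

The contribution of this paper is the proof in Sections 2 and 3. It is simpler in two respects.

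* **One lemma gives both implications.** The suspension of the limit flow is a map of $\mathbb R^2\times M$. Condition (1) says that it preserves the $M$-coordinate. Condition (2) says, after normalization, that it preserves the $\mathbb R^2$-coordinate. Lemma 3 turns either statement into the other. There is no composition of flows, reduction to the autonomous case, smoothing, cut-off, or passage from global to local.
* **The input is more basic.** We use neither Hofer's metric nor an energy–capacity inequality. Apart from Darboux charts, we need only the following theorem, in which $B^{2N}(a)=\{x\in\mathbb R^{2N}:\pi|x|^2<a\}$.

**Non-squeezing theorem** (Gromov [G]). *If $B^{2N}(a)$ embeds symplectically in $B^2(b)\times\mathbb R^{2N-2}$, then $a\le b$.*

For comparison, the energy–capacity inequality quoted in [Oh] and [BS] is itself deduced in [LM] from an extension of this theorem to all symplectic manifolds.

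The ingredients have precedents. Suspension is classical, and its Lagrangian version is used in [V, Oh]. Lemma 2 is a stripped-down form of the Lalonde–McDuff idea of wrapping a ball around an annulus [LM]. Lemma 3 is a close relative of Opshtein's $C^0$-rigidity of characteristics [Op], which he also derived from non-squeezing, by a different argument. We prove both lemmas directly.

Section 4, which is not needed for Theorem 1, shows that the same method gives the $L^{(1,\infty)}$ theorem of [BS].

## 2. Two lemmas

Regard $\mathbb R^{2N}$ as a product of $N$ symplectic coordinate planes. Write its points as $(q,p,z)$, where $(q,p)$ lies in the first plane and $z\in\mathbb R^{2N-2}$.

**Lemma 2.** *Let $P\subset\mathbb R^{2N}$ be a product of open rectangles, one in each coordinate plane, each of area at least $a$. Let $F:P\to\mathbb R^{2N}$ be a symplectic embedding whose $p$-component takes values in an interval of length less than $a$. Then*
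$$F(v)-F(u)=(k,0,0)$$
*for some $u,v\in P$ and some integer $k\ge1$.*

*Proof.* After a translation, we have $0<p<b$ on $F(P)$ for some $b<a$. The polar coordinate map
$$\rho:\mathbb R\times(0,b)\to B^2(b),\qquad \rho(q,p)=\sqrt{p/\pi}\,(\cos2\pi q,\,-\sin2\pi q)$$
preserves the area form. It identifies two points exactly when they differ by $(k,0)$ with $k\in\mathbb Z$. If the conclusion failed, $(\rho\times\mathrm{id})\circ F$ would be injective, and so would embed $P$ symplectically in $B^2(b)\times\mathbb R^{2N-2}$.

An open rectangle is symplectomorphic to the open disc of the same area. (For $g(x)=2\sqrt{r^2-x^2}$, the area-preserving map $(x,y)\mapsto(\int_{-r}^x g,\ y/g(x))$ takes the disc of radius $r$ onto a rectangle.) Thus $P$ is symplectomorphic to a product of discs containing $B^{2N}(a)$. This contradicts non-squeezing. ∎

**Lemma 3.** *Let $X,Y$ be symplectic manifolds and let $\Omega\subset X\times Y$ be open. Suppose that symplectic embeddings $\Phi_i:\Omega\to X\times Y$ converge locally uniformly to a map of the form*
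$$\Phi(w,z)=(w,\psi(w,z)).$$
*Then, for each $z$, the map $w\mapsto\psi(w,z)$ is locally constant.*

*Proof.* The statement is local. Given $(w,z)\in\Omega$, take Darboux charts around $w$, $z$ and $\psi(w,z)$, using the same chart of $X$ in source and target. After shrinking $\Omega$ and discarding finitely many $i$, we may assume that $X,Y$ are standard symplectic vector spaces and that $\Omega$ is a cube. It suffices to vary $w$ in one coordinate plane at a time. Counting the other planes of $X$ as part of $Y$ preserves the form of $\Phi$, so we may also assume $X=\mathbb R^2$.

Let $(w_0,z_0)$ and $(w_1,z_0)$ be distinct points of $\Omega$. Make an area-preserving affine change of coordinates in $X$ and a translation in $Y$, in both source and target, so that $w_0=(0,0)$, $w_1=(1,0)$ and $z_0=0$. For $0<\ell<1$, put
$$P=(0,1+\ell)\times(0,\ell^2/2)\times(0,\ell)^{\dim Y},\qquad a=(1+\ell)\,\ell^2/2 .$$
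Each rectangle of $P$ has area at least $a$. Since $\Omega$ is open and convex, it contains $\overline P$ when $\ell$ is small.

On $P$, the $p$-component of $\Phi$ ranges over an interval of length $\ell^2/2<a$. Hence Lemma 2 applies to $\Phi_i|_P$ for all large $i$. It gives points $u_i,v_i\in P$ with $\Phi_i(v_i)-\Phi_i(u_i)=(k_i,0,0)$ and $k_i\geq1$. Passing to a convergent subsequence, we obtain $u,v\in\overline P$ with
$$\psi(u)=\psi(v),\qquad q(v)-q(u)\ge1 .$$
The inequality forces $q(u)\in[0,\ell]$ and $q(v)\in[1,1+\ell]$. So $u\to(w_0,z_0)$ and $v\to(w_1,z_0)$ as $\ell\to0$. Since $\psi$ is continuous, $\psi(w_0,z_0)=\psi(w_1,z_0)$. ∎

## 3. Proof of Theorem 1

We may assume that $U$ is connected. Fix $x_*\in U$, and subtract $H_i(t,x_*)$ from $H_i$ and $H(t,x_*)$ from $H$. This does not change the flows, and condition (2) becomes $H=0$ on $[0,1]\times U$.

Give $\mathbb R^2\times M$ the symplectic form $dt\wedge d\tau+\omega$, and consider the suspensions
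$$\Phi_i:(0,1)\times\mathbb R\times U\to\mathbb R^2\times M,\qquad
\Phi_i(t,\tau,x)=\big(t,\ \tau-H_i(t,\phi_i^t(x)),\ \phi_i^t(x)\big).$$
They are injective. To see that they are symplectic, put $f(t,x)=\phi_i^t(x)$ and $G(t,x)=H_i(t,f(t,x))$. Hamilton's equation and the identity $(\phi_i^t)^*\omega=\omega$ give $f^*\omega=\omega+dt\wedge dG$. Therefore
$$\Phi_i^*(dt\wedge d\tau+\omega)=dt\wedge(d\tau-dG)+\omega+dt\wedge dG=dt\wedge d\tau+\omega .$$

On the open set $\Omega=\{(t,\tau,x)\in(0,1)\times\mathbb R\times U:\lambda_t(x)\in U\}$, the maps $\Phi_i$ converge locally uniformly to
$$\Phi(t,\tau,x)=\big(t,\ \tau-H(t,\lambda_t(x)),\ \lambda_t(x)\big).$$

**(1)⇒(2).** Here $\Omega=(0,1)\times\mathbb R\times U$, and $\Phi$ preserves the coordinate $x$. By Lemma 3 with $X=M$ and $Y=\mathbb R^2$, the function $\tau-H(t,x)$ is locally constant in $x$. Hence $H(t,x)=H(t,x_*)=0$ for $0<t<1$, and by continuity also for $t=0,1$.

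**(2)⇒(1).** Here $\Phi$ preserves the coordinates $(t,\tau)$. Fix $x\in U$. By Lemma 3 with $X=\mathbb R^2$ and $Y=M$, the continuous path $t\mapsto\lambda_t(x)$ is locally constant on $\{t\in(0,1):\lambda_t(x)\in U\}$. It starts at $x$. Let $T>0$ be the first time it leaves $U$, or let $T=1$ if it never does. The path is constant on $(0,T)$, so it equals $x$ on $[0,T]$. In particular $\lambda_T(x)\in U$, and therefore $T=1$. ∎

**Uniqueness of the Hamiltonian.** Let $M$ be connected, possibly with boundary, and suppose that $\phi_i^t\to\mathrm{id}$ and $H_i\to H$ uniformly. Theorem 1, applied to the interior of $M$, shows that $H$ depends only on time. Thus $H=0$ in both of the following cases:

* $M$ is closed and the $H_i$ have mean zero at each time. This is Viterbo's theorem [V].
* $M$ is not closed and the $H_i$ are supported in a fixed compact subset of the interior. This is [Oh, Theorem 1.4], without its hypotheses on the boundary or at infinity. The extension to general open manifolds is also noted in [BS].

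## 4. Complement: $L^{(1,\infty)}$ convergence

The following statement contains the locality theorem of [BS, Section 4].

**Theorem 4.** *In Theorem 1, replace the locally uniform convergence $H_i\to H$ by the following assumption: $H$ is measurable in $t$ and continuous in $x\in U$, and*
$$\int_0^1\max_{x\in K}|H_i(t,x)-H(t,x)|\,dt\to0\qquad\text{for every compact }K\subset U .$$
*Then (1) holds if and only if $H(t,\cdot)$ is locally constant on $U$ for almost every $t$.*

*Proof.* As before, we may assume that $U$ is connected and that $H_i(t,x_*)=H(t,x_*)=0$.

**Suppose that $H(t,\cdot)=0$ for almost every $t$.** We reduce to Theorem 1 by a time change, a standard device for comparing the two norms (see [Mü]).

Let $V$ be an open set with compact closure in $U$. Choose smooth functions $g_i(t)>\max_{\overline V}|H_i(t,\cdot)|$ with $\delta_i:=(\int_0^1g_i)^{1/2}\to0$. The diffeomorphisms
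$$s_i(t)=\frac1{1+\delta_i}\int_0^t\Big(1+\frac{g_i(r)}{\delta_i}\Big)\,dr$$
of $[0,1]$ converge uniformly to the identity. So the flows, written in the new time $s=s_i(t)$, still converge to $\lambda$. Their Hamiltonians $H_i(t,\cdot)/s_i'(t)$ are bounded in absolute value on $V$ by $\delta_i(1+\delta_i)$, which tends to $0$. Theorem 1 gives (1) on $V$, and hence on $U$.

**Conversely, suppose that (1) holds.** Let $\dim M=2n$, and take two distinct points of a Darboux ball in $U$. After an affine symplectic change of the coordinates $(q,p,z)$, they are $0$ and $e=(1,0,0)$. It suffices to prove
$$H(t,e)\le H(t,0)\quad\text{for almost every }t. \tag{$*$}$$
Indeed, we can cover $U$ by countably many Darboux balls and apply $(*)$ to all ordered pairs from a countable dense subset of each.

Fix $0<\ell<1/3$ so small that $K=[-2\ell,2\ell]^{2n}$ and $K+e$ lie in the chart. Put
$$m(t)=\min_{y\in K}\big(H(t,y+e)-H(t,y)\big),$$
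and define $m_i$ in the same way from $H_i$. Then $m_i\to m$ in $L^1$. Fix $h>0$, write $r_+=\max(r,0)$, and choose smooth functions $\beta_i\ge(h-m_i)_+$ converging to $(h-m)_+$ in $L^1$.

Let $J=(t_0,t_1)\subset(0,1)$ be any interval with $a:=h|J|\le\ell^2$. Writing the $(t,\tau)$-plane last, put
$$P=(0,1+\ell)\times\Big(0,\frac a{1+\ell}\Big)\times(0,\ell)^{2n-2}\times J\times(0,h).$$
Each rectangle of $P$ has area at least $a$. The shear
$$S_i(q,p,z,t,\tau)=\Big(q,\ p-\int_{t_0}^t\beta_i,\ z,\ t,\ \tau-\beta_i(t)\,q\Big)$$
is a symplectomorphism. Let $\Phi_i$ be the suspension from Section 3. For large $i$ and all $(x,t,\tau)\in P$, the point $\phi_i^t(x)$ lies in the chart at distance less than $\ell$ from $x$. Thus $F_i=S_i\circ\Phi_i$ embeds $P$ symplectically in $\mathbb R^{2n+2}$.

Suppose that two points of $P$ satisfy $F_i(x',t',\tau')-F_i(x,t,\tau)=(k,0,\dots,0)$ for an integer $k\ge1$. Then $t'=t$ and $\phi_i^t(x')=y+ke$, where $y=\phi_i^t(x)$. The distance bound gives $k<1+3\ell$, so $k=1$, and it also gives $y\in K$. Comparing last coordinates, we find
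$$\tau'-\tau=H_i(t,y+e)-H_i(t,y)+\beta_i(t)\ \ge\ m_i(t)+\beta_i(t)\ \ge\ h .$$
This is impossible, because $\tau,\tau'\in(0,h)$.

By Lemma 2, the $p$-component of $F_i$ therefore has oscillation at least $a$. On the other hand, its oscillation is at most $a/(1+\ell)+\int_J\beta_i+o(1)$. Letting $i\to\infty$ yields
$$\frac1{|J|}\int_J(h-m)_+\ \ge\ \frac{\ell h}{1+\ell}>0 .$$
This holds for every sufficiently short interval $J$, so $m<h$ almost everywhere by Lebesgue's differentiation theorem. Let $h\to0$ and then $\ell\to0$ along sequences. Since $H(t,\cdot)$ is continuous, we obtain $(*)$. ∎
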